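\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{euscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{asser}[theorem]{Assertion}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ms}[1]{{\mathscr #1}}
\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\mb}[1]{{\mathbf #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Slow variables without a separating set]{Metastability of finite
state Markov chains: slow variables without a separating set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Take an irreducible continuous-time Markov chain on a set $E$ with $n$
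elements, and $\eps>0$. With no hypothesis on the jump rates, we
construct at most $n$ nested partitions of the whole set $E$ with the
following property. For every $\theta>0$, the blocks of one of them are
explored much faster than $\theta$, and the projection of the chain on
these blocks is, on $[0,\theta]$, within total variation distance $\eps$
of a Markov chain and jumps on average at most
$C_n\,\eps^{-(2^{n-1}-1)}$ times. The exponent is optimal. For sequences
of chains, we give a necessary and sufficient condition for such a
projection to converge after a time change. The convergence holds in
total variation, and the limit is computed by inverting one matrix. The
condition holds along the entire hierarchy of time-scales as soon as the
products of $n-1$ jump rates are ordered, and $n-1$ cannot be lowered.
We also obtain the limit law of the transition paths. This strengthens a
theorem of Landim and Xu, which requires products of all lengths to be
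ordered, discards a separating set, and gives convergence in the soft
topology.
\end{abstract}

\keywords{Metastability, Markov chains, slow variables, total variation,
transition paths}

\maketitle

\section{Introduction}

Two questions are at the origin of this article. The first is whether
the metastable reduction of a finite Markov chain requires any
assumption on the jump rates. The second is whether it requires
discarding a part of the state space.

Landim and Xu \cite{lx}, extending a result of Beltr\'an and Landim
\cite{bl4} to non-reversible dynamics, considered a sequence of
irreducible chains on a fixed finite set $E$. They assumed that, for
every $m\ge1$, the ratio of any two products of $m$ jump rates converges
in $[0,\infty]$. They constructed increasing time-scales and, for each
of them, a partition of $E$ into valleys and a separating set $\Delta$,
such that the index of the valley converges to a Markov chain. The time
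spent in $\Delta$ is negligible. In general, however, the chain does
visit $\Delta$, and the convergence takes place in the soft topology
\cite{soft}, which ignores these visits. The authors point out that
their analysis does not describe the transitions between valleys, and
they leave open the case of a single chain.

Under assumptions of the same type, Betz and Le Roux \cite{br} studied
the multiscale dynamics and the invariant measure, and Freidlin and
Koralov \cite{fk} found the limit of the transition probabilities
between the critical time-scales. Bertini, Gabrielli and Landim
\cite{bgl} found it at the critical time-scales as well; see also
\cite{llm}. Alberici, Gabrielli and Pallotta \cite{agp} recently
described the limiting invariant measure through arborescences. Once
valleys are given, metastability with a negligible set $\Delta$ is
characterized by the resolvent condition of Landim, Marcondes and Seo
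\cite{lms}.

We show that both the assumption and the set $\Delta$ can be removed.
Let $n=|E|$.

\begin{itemize}
\item Every chain has a hierarchy of slow variables which covers the
whole time axis. The partitions contain no separating set, and the
projected trajectories are $\eps$-close to Markovian ones in total
variation. No separation of scales is assumed (Theorem \ref{t1}).

\item These variables jump $O(\eps^{-(2^{n-1}-1)})$ times on average,
uniformly in the rates, and the exponent is exact (Theorem \ref{t2}).

\item For a sequence of chains and a given time-scale, the convergence
of one explicit matrix is necessary and sufficient for a limit theorem
without separating set. The generator of the limit is read from the
inverse of this matrix (Theorem \ref{t3}).

\item If the assumption of \cite{lx} holds for the single value $m=n-1$,
this condition is met along a hierarchy of at most $2n-2$ time-scales,
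which contains the one of \cite{lx}. The value $m=n-2$ is not enough
(Theorem \ref{t4}).

\item Under the same hypothesis, the path of any transition, however
unlikely, has a limit law (Theorem \ref{t5}).
\end{itemize}

For sequences of chains, the blocks of our partitions are cycles in the
sense of Freidlin and Wentzell \cite{fw}. The closest earlier
construction is that of \cite{fk}, where cycles are merged recursively
and the rates are averaged over them in order to compute one-time
marginals. That the exit time from a cycle is asymptotically exponential
is classical \cite{an,bl2}; see \cite{ab} for error bounds in the
reversible case. Error bounds for the marginals of a projected chain are
given in \cite{hs}. For exponentially small rates, the typical exit
paths and the critical configurations are described in
\cite{os,cc,cns}. The results listed above concern instead the law of
the entire projected trajectory. Their proofs borrow an inequality of
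Yao \cite{yao} on phase-type densities, a bounded version of the Green
metric of \cite{bb}, and the formula for the law of a loop-erased path
\cite{ma}. The scale at which configurations are grouped is selected by
a pigeonhole argument of the kind used in regularity lemmas.

The results are stated in Section \ref{s2}. Sections \ref{s3}--\ref{s5}
contain the tools, and Sections \ref{s6}--\ref{s8} the proofs of the
theorems.

\section{Notation and main results}
\label{s2}

Let $E$ be a set with $n\ge2$ elements, and let $\eta_t$ be an
irreducible continuous-time Markov chain on $E$, with jump rates
$R(\eta,\xi)$, generator $L$ and invariant probability measure $\mu$. We
write $\bb P_\eta$, $\bb E_\eta$ for the law and the expectation of the
chain started at $\eta$, and $H_A=\inf\{t\ge0:\eta_t\in A\}$. For
$\theta>0$, $\mf e_\theta$ is an exponential random variable of mean
$\theta$, independent of the chain. For a non-empty set $C\subset E$,
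let
\begin{equation*}
\delta_\theta(C)\;=\;\max_{\eta,\xi\in C}\,
\bb P_\eta\big[\,H_{E\setminus C}\wedge\mf e_\theta<H_\xi\,\big]\;.
\end{equation*}
This quantity vanishes for singletons. It is small when, from any point
of $C$, the chain is likely to reach any other given point of $C$
without leaving $C$ and in a time much shorter than $\theta$.

The elements of a partition $\ms P$ of $E$ are called blocks, and
$\Phi:E\to\ms P$ sends a configuration to its block. Let
$\mu_C=\mu(\,\cdot\,|\,C)$ and, for $B$ disjoint from $C$,
\begin{equation*}
r(C,B)\;=\;\sum_{\eta\in C}\sum_{\xi\in B}\mu_C(\eta)\,R(\eta,\xi)\;,
\qquad \lambda(C)\;=\;r(C,E\setminus C)\;.
\end{equation*}
The \emph{collapsed chain} is the Markov chain on $\ms P$ with jump
rates $r(C,C')$.

\subsection{A single chain}

Fix $\eps\in(0,1)$ and $\theta>0$. We ask two things of a partition
$\ms P$.

\begin{itemize}
\item[\bf(S1)] $\delta_\theta(C)\le\eps$ for every block $C$.
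\item[\bf(S2)] For every $\eta\in E$, the law of
$(\Phi(\eta_t):0\le t\le\theta)$ under $\bb P_\eta$ is within total
variation distance $\eps$ of the law on $[0,\theta]$ of the collapsed
chain started at $\Phi(\eta)$.
\end{itemize}

The first condition says that the projection forgets only fast motions,
and the second that it is almost Markovian. Both hold for the partition
into singletons. The point is to achieve them with a variable which is
slow, that is, whose number of jumps is bounded independently of the
rates. Let
\begin{equation*}
\kappa_n\;=\;2^{n-1}-1\;.
\end{equation*}

\begin{theorem}
\label{t1}
There is a universal constant $K$ with the following property. For every
irreducible chain on $E$ and every $\eps\in(0,1)$, there exist
$\mf q\le n-1$, times
$0=\theta_0<\theta_1<\dots<\theta_{\mf q}<\theta_{\mf q+1}=\infty$ and
partitions $\ms P_0,\dots,\ms P_{\mf q}$ of $E$, each one coarser than
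the previous one, such that for every positive
$\theta\in[\theta_j,\theta_{j+1})$ the partition $\ms P_j$ satisfies
{\rm(S1)}, {\rm(S2)} and
\begin{equation*}
\tag*{\bf(S3)}
\max_{\eta\in E}\,\bb E_\eta\big[\,\text{number of jumps of
$\Phi(\eta_t)$ in $[0,\theta]$}\,\big]\;\le\;
\Big(\frac{Kn^5}{\eps}\Big)^{\kappa_n}.
\end{equation*}
\end{theorem}

The bound is very large, but its exponent is the right one, even for
reversible dynamics and for a single value of $\theta$.

\begin{theorem}
\label{t2}
Fix $n\ge2$ and let $\theta=1$. For every small enough $\eps$ there is a
chain on $n$ points, with symmetric rates, such that the left-hand side
of {\rm(S3)} is at least $(2/n)\,(4000\,n\,\eps)^{-\kappa_n}$ for every
partition satisfying {\rm(S1)} and {\rm(S2)}. This remains true if, in
{\rm(S2)}, the collapsed chain may be replaced by an arbitrary
time-homogeneous Markov chain on $\ms P$.
\end{theorem}

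\begin{remark}
The invariant measure of this example is uniform, so that no
configuration could be placed in a negligible set $\Delta$. Theorems
\ref{t1} and \ref{t2} determine the dependence on $\eps$ for each $n$.
We do not determine the best prefactor.
\end{remark}

\subsection{Sequences of chains, the main condition}

Consider now a sequence $\eta^N_t$ of irreducible chains on $E$, and add
an index $N$ to the previous notation when needed. We write
$\alpha_N\ll\beta_N$ if $\alpha_N/\beta_N\to0$. Fix any positive
sequence $\theta_N$, and let
\begin{equation*}
G_N\;=\;(\theta_N^{-1}-L_N)^{-1}\;,\qquad
h_N(\eta,\xi)\;=\;\frac{G_N(\eta,\xi)}{G_N(\xi,\xi)}
\;=\;\bb E_\eta\big[e^{-H_\xi/\theta_N}\big]\;.
\end{equation*}
The condition is that
\begin{equation*}
\tag*{\bf(H)}
h(\eta,\xi)\;=\;\lim_{N\to\infty}h_N(\eta,\xi)\quad\text{exists for all }
\eta,\xi\in E\;.
\end{equation*}
Since $0\le h_N\le1$, it always holds along a subsequence.

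By the strong Markov property, $h(\eta,\zeta)\ge h(\eta,\xi)h(\xi,\zeta)$.
Hence $h(\eta,\xi)=h(\xi,\eta)=1$ defines an equivalence relation. Let
$\ms P$ be the partition into its classes. The value $h(\eta,\xi)$
depends only on the blocks of $\eta$ and $\xi$, and we denote by $\mb h$
the resulting $\ms P\times\ms P$ matrix.

Some blocks are crossed in a time much shorter than $\theta_N$. Instead
of discarding them, we give each block its own unit of time,
\begin{equation}
\label{e1}
s_N(C)\;=\;\sum_{\xi\in C}G_N(\xi,\xi)\;.
\end{equation}
Let $Y_N$ be the process obtained from $\Phi(\eta^N_t)$ by dividing the
length of each sojourn in a block $C$ by $s_N(C)$. Convergence in total
variation of processes means convergence on every bounded time interval,
for every initial configuration.

\begin{theorem}
\label{t3}
Assume {\rm(H)}.
\begin{itemize}
\item[(a)] For every block, $\delta_{\theta_N}(C)\to0$. The matrix
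$\mb h$ is invertible, and $s_N/\theta_N$ converges to
$a=\mb h^{-1}\mb 1$. The process $Y_N$ converges in total variation to
the Markov chain $Y$ on $\ms P$ with generator
\begin{equation*}
\diag(a)\,-\,\mb h^{-1}\;,
\end{equation*}
and $\int_0^\infty a(Y(t))\,dt=\infty$ almost surely.

\item[(b)] Call a block slow if $a(C)>0$, and fast otherwise. Let
$X_N(t)$ be the last slow block visited up to time $t\theta_N$, or the
first one to be visited if there is none yet. Then $X_N$ converges in
total variation to the Markov chain $X$ on the slow blocks obtained from
$Y$ by multiplying the length of each sojourn in $C$ by $a(C)$.
\end{itemize}
Conversely, take any partition with $\delta_{\theta_N}(C)\to0$ for all
blocks, and any positive sequences $s_N(C)$ such that $s_N/\theta_N$ has
a finite limit $a$. If, from every initial configuration, the
corresponding process $Y_N$ converges in the Skorohod topology to a
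process $Y$ with $\int_0^\infty a(Y(t))\,dt=\infty$ almost surely, then
{\rm(H)} holds.
\end{theorem}

\begin{remark}
Let $E=\{1,2,3\}$, with non-zero rates $R_N(1,2)=R_N(3,2)=1/N$,
$R_N(2,1)=R_N(2,3)=1$, and let $\theta_N=N$. Then
\begin{equation*}
\mb h=\begin{pmatrix}1&1/2&1/3\\2/3&1&2/3\\1/3&1/2&1\end{pmatrix},\qquad
\mb h^{-1}=\begin{pmatrix}3/2&-3/4&0\\-1&2&-1\\0&-3/4&3/2\end{pmatrix},
\end{equation*}
and $a=(3/4,0,3/4)$. The point $2$, which forms the set $\Delta$ of
\cite{lx}, is an ordinary state of $Y$. This chain records the failed
attempts to cross from $1$ to $3$ as well as the successful ones, while
$X$ records only the latter.
\end{remark}

\subsection{All time-scales and slow variables}

For $m\ge1$, consider the following assumption.

\begin{itemize}
\item[$\mathbf{(A_m)}$] The set of pairs $(\eta,\xi)$ with
$R_N(\eta,\xi)>0$ does not depend on $N$, and the ratio of any two
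products of $m$ positive jump rates, repetitions allowed, converges in
$[0,\infty]$.
\end{itemize}

The hypothesis of \cite{lx} is that $(\mathrm A_m)$ holds for all $m$.

We define recursively partitions $\ms P^j$ and families of blocks
$\ms S^j\subset\ms P^j$. Let $\ms P^1=\ms S^1$ be the partition into
singletons. If $\ms P^j\ne\{E\}$, set
\begin{equation}
\label{e2}
\frac1{\theta^j_N}\;=\;\sum_{C\in\ms S^j}\lambda_N(C)\;.
\end{equation}
We will see that (H) holds for $\theta^j_N$, with partition $\ms P^j$.
Let $Y^j$, $X^j$ be the limits given by Theorem \ref{t3}. Merge the
blocks of each recurrent class of $Y^j$ into one set. These sets form
$\ms S^{j+1}$. Together with the transient blocks of $Y^j$, they form
$\ms P^{j+1}$.

\begin{theorem}
\label{t4}
Assume $(\mathrm A_{n-1})$. The procedure is well defined and reaches
$\ms P^{\mf p+1}=\{E\}$ for some $\mf p\le2n-2$. Moreover,
$\theta^1_N\ll\dots\ll\theta^{\mf p}_N$, and $\mu_N(\,\cdot\,|\,C)$
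converges for every block of every $\ms P^j$. Set $\theta^0_N=0$,
$\theta^{\mf p+1}_N=\infty$. If $1\le j\le\mf p+1$,
$\theta^{j-1}_N\ll\theta_N$ and $\theta_N/\theta^j_N$ has a finite limit,
then {\rm(H)} holds for $\theta_N$, with partition $\ms P^j$ and with
$\ms S^j$ as the family of slow blocks.

For every $n\ge3$, the statement is false with $(\mathrm A_{n-2})$ in
place of $(\mathrm A_{n-1})$.
\end{theorem}

\begin{remark}
\label{r1}
The hierarchy of \cite{lx} is recovered as follows. Call valley of
$C\in\ms S^j$ the support of $\lim_N\mu_N(\,\cdot\,|\,C)$, and let
$\Delta^j$ be the complement of the valleys. We check in Section
\ref{s8} that the time spent in $\Delta^j$ is negligible on the scale
$\theta^j_N$, and that the valleys of level $j+1$ are the unions of
those of level $j$ over the recurrent classes of $X^j$. This is the
recursion of \cite{lx}, once the levels at which $X^j$ does not move are
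omitted. When the chain is outside $\Delta^j$, the process $X_N$ is the
index of the current valley. Thus Theorem \ref{t3}(b) gives the
convergence of this index for the trace on the valleys, from which
convergence in the soft topology follows as in \cite[Section 6]{lx}. Our
counterexample shows that $(\mathrm A_{n-2})$ does not suffice for this
weaker conclusion either.
\end{remark}

\subsection{Transition paths}

Fix disjoint sets $A,B\subset E$ with $B\ne\varnothing$. Let $D$ be the
set of configurations $\eta\notin A\cup B$ such that
$\bb P_\eta[H_B<H_A]>0$, and suppose that $D\ne\varnothing$.

\begin{theorem}
\label{t5}
Assume $(\mathrm A_{n-1})$. For all $\eta,\xi\in D$, the limit
\begin{equation*}
h(\eta,\xi)\;=\;\lim_{N\to\infty}
\bb P_\eta\big[H_\xi<H_B\,\big|\,H_B<H_A\big]
\end{equation*}
exists. Define from $h$ a partition of $D$ and a matrix $\mb h$ as
above. Define $s_N$ by \eqref{e1}, where now $G_N$ is the Green function
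of the chain killed on leaving $D$. Then $\mb h$ is invertible.
Conditionally on $H_B<H_A$, the whole path of $Y_N$ up to the arrival at
$B$ converges in total variation to the path of the killed Markov chain
with generator $-\mb h^{-1}$.
\end{theorem}

In particular, the critical configurations of the transition from
$\eta$, those visited with probability tending to one, are the $\xi$
with $h(\eta,\xi)=1$. The probability of the conditioning event may
vanish at any speed.

\section{The exit from a set}
\label{s3}

In this section we compare a sojourn in a set with a sojourn at a single
point. Here and in Section \ref{s4} we work with a \emph{transient
chain} on a finite set $D$. It is given by an invertible matrix $Q$ with
non-negative off-diagonal entries and $Q\mb 1\le0$. The chain dies at
rate $-Q\mb 1$ and its lifetime is finite. Its Green function is
$G=(-Q)^{-1}$, and $h(\eta,\xi)=G(\eta,\xi)/G(\xi,\xi)$ is the
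probability of visiting $\xi$ from $\eta$.

For $C\subset D$, let $Q^C$ be the restriction of $Q$ to $C\times C$,
$p^C_t=e^{tQ^C}$, $G^C=(-Q^C)^{-1}$, and
\begin{equation*}
\delta(C)\;=\;\max_{\eta,\xi\in C}
\Big\{1-\frac{G^C(\eta,\xi)}{G^C(\xi,\xi)}\Big\}\;.
\end{equation*}
This is the largest probability of dying or leaving $C$ before reaching
a given point of $C$. A probability measure $\nu$ on $C$ is
\emph{admissible} if $\nu Q^C\le0$. In this case
$\Lambda=-\nu Q^C\mb 1$ is positive and $\nu/\Lambda=mG^C$, where
$m=-\nu Q^C/\Lambda$ is a probability measure. Conversely, every
probability measure $m$ gives an admissible measure in this way. In
particular,
\begin{equation}
\label{e3}
[1-\delta(C)]\,G^C(\xi,\xi)\;\le\;\frac{\nu(\xi)}{\Lambda}
\;\le\;G^C(\xi,\xi)\;,\qquad\xi\in C\;.
\end{equation}
The main example is the chain $\eta_t$ killed at time $\mf e_\theta$,
for which $Q=L-\theta^{-1}$ and $\delta=\delta_\theta$. By stationarity,
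$\mu_C$ is admissible, with $\Lambda=\lambda(C)+\theta^{-1}$.

\begin{proposition}
\label{p1}
There is a universal constant $K_0\ge1$ such that, if $\delta(C)\le1/2$
and $\nu$ is admissible, then for all $\eta,\xi\in C$,
\begin{equation*}
\int_0^\infty\big|\,p^C_t(\eta,\xi)-\nu(\xi)e^{-\Lambda t}\,\big|\,dt
\;\le\;K_0\,|C|\,\delta(C)\,\frac{\nu(\xi)}{\Lambda}\;\cdot
\end{equation*}
\end{proposition}

We use the following theorem of Yao \cite{yao}, conjectured by
O'Cinneide \cite{oc}: \emph{if $f$ is the density of the lifetime of a
transient chain with $m$ states, then $f(t)/t^{m-1}$ is non-increasing
on $(0,\infty)$.}

\begin{asser}
\label{a1}
Let $P_t$ be the semigroup of an irreducible chain with $m$ states and
invariant probability measure $\pi$. Let $\Pi(\eta,\xi)=\pi(\xi)$ and
$Z=\int_0^\infty(P_t-\Pi)\,dt$. If $z>0$ and
$|Z(\eta,\xi)|\le z\,\pi(\xi)$ for all $\eta,\xi$, then
\begin{equation*}
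\int_0^\infty|P_t(\eta,\xi)-\pi(\xi)|\,dt\;\le\;20\,m\,z\,\pi(\xi)\;.
\end{equation*}
\end{asser}

\begin{proof}
Kill the chain at rate $x$ at the point $\xi$, apply Yao's theorem,
divide by $x$ and let $x\to0$. We find that $P_t(\eta,\xi)/t^{m-1}$ is
non-increasing, so that $tP_t'\le(m-1)P_t$ entrywise. The rows of $P'_t$
have sum zero. Hence $\|P'_t\|\le2m/t$, where $\|\cdot\|$ is the largest
$\ell^1$-norm of a row. As $P_t-\Pi=-P'_tZ$ and $\|Z\|\le z$, we have
$\|P_T-\Pi\|\le1/2$ for $T=4mz$.

Next, $\int_0^T(P_s-\Pi)\,ds=Z-P_TZ$. Therefore, for every $\zeta$,
\begin{equation*}
\int_0^T|P_s(\zeta,\xi)-\pi(\xi)|\,ds
\;\le\;\int_0^T\{P_s(\zeta,\xi)+\pi(\xi)\}\,ds\;\le\;(2T+2z)\,\pi(\xi)\;.
\end{equation*}
Since $P_{kT+s}-\Pi=(P_T-\Pi)^k(P_s-\Pi)$, the integral over
$[kT,(k+1)T]$ is at most $2^{-k}(2T+2z)\pi(\xi)$. Sum over $k\ge0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p1}]
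The case $|C|=1$ is trivial, so let $|C|\ge2$ and $\delta=\delta(C)>0$.
By \eqref{e3}, the integral is at most $3\nu(\xi)/\Lambda$. We may thus
suppose that $\delta$ is smaller than a suitable universal constant.
Write $x\approx y$ if $x/y=1+O(\delta)$, with a universal implied
constant.

The entries of $G^C$ are positive. By the Perron--Frobenius theorem,
there are $\lambda_0>0$, a probability measure $\alpha$ and a positive
function $\varphi$ with $\alpha Q^C=-\lambda_0\alpha$,
$Q^C\varphi=-\lambda_0\varphi$ and $\alpha(\varphi)=1$. The measure
$\alpha$ is admissible. By \eqref{e3},
\begin{equation*}
G^C(\eta,\xi)\;\approx\;G^C(\xi,\xi)\;\approx\;\nu(\xi)/\Lambda
\;\approx\;\alpha(\xi)/\lambda_0\;.
\end{equation*}
Summing over $\xi$ gives $\lambda_0\approx\Lambda$, and then
$\alpha\approx\nu$. From $\varphi=\lambda_0G^C\varphi$ we get
$\varphi\approx1$.

Let $P_t(\eta,\xi)=e^{\lambda_0t}p^C_t(\eta,\xi)\varphi(\xi)/\varphi(\eta)$.
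This is an irreducible Markov semigroup with invariant measure
$\pi=\alpha\varphi$. The matrix
$M=\lambda_0\int_0^\infty e^{-\lambda_0t}(P_t-\Pi)\,dt$ satisfies
\begin{equation*}
|M(\eta,\xi)|\;=\;\Big|\,\lambda_0\,G^C(\eta,\xi)\,
\frac{\varphi(\xi)}{\varphi(\eta)}-\pi(\xi)\Big|\;\le\;c\,\delta\,\pi(\xi)
\end{equation*}
for a universal $c$, and we may assume that $c\delta\le1/2$. The
resolvent identity reads $\lambda_0Z=M+M\lambda_0Z$, so that
$\lambda_0Z=\sum_{k\ge1}M^k$. Assertion \ref{a1} thus applies with
$z=2c\delta/\lambda_0$, and yields
\begin{equation*}
\int_0^\infty\big|\,p^C_t(\eta,\xi)-\varphi(\eta)\alpha(\xi)
e^{-\lambda_0t}\big|\,dt\;\le\;20\,|C|\,z\,\varphi(\eta)\,\alpha(\xi)
\;=\;O(|C|\delta)\,\frac{\nu(\xi)}\Lambda\;\cdot
\end{equation*}
Finally, the $L^1$-distance between
$\varphi(\eta)\alpha(\xi)e^{-\lambda_0t}$ and $\nu(\xi)e^{-\Lambda t}$ is
$O(\delta)\,\nu(\xi)/\Lambda$.
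\end{proof}

Take a partition of $D$, and an admissible measure $\nu_C$ on each
block, extended by zero to $D$. The associated collapsed chain is the
killed chain with generator $(\nu_CQ\mb 1_{C'})_{C,C'}$. In the main
example, it is the collapsed chain of Section \ref{s2} killed at time
$\mf e_\theta$. Denote by $V(C)$ the expected number of sojourns of the
transient chain in $C$, maximized over the initial point. Note that
$V(C)\ge1$.

\begin{corollary}
\label{c1}
Suppose that $\delta(C)\le1/2$ for all blocks. Starting from any point
of $C$, the joint law of the length of the first sojourn and of the next
block, or death, is within total variation distance $K_0|C|\delta(C)$ of
the same law for the collapsed chain. The laws of the whole projected
path and of the whole path of the collapsed chain are within total
variation distance
\begin{equation*}
K_0\sum_C|C|\,V(C)\,\delta(C)\;.
\end{equation*}
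\end{corollary}

\begin{proof}
Let $q(\xi,b)$ be the rate at which the chain goes from $\xi\in C$ to
$b$, where $b$ is another block or death. The two laws have densities
$\sum_\xi p^C_t(\eta,\xi)q(\xi,b)$ and
$\sum_\xi\nu_C(\xi)e^{-\Lambda t}q(\xi,b)$. Since
$\sum_{\xi,b}\nu_C(\xi)q(\xi,b)=\Lambda$, the first claim follows from
Proposition \ref{p1}. For the second, couple the two processes sojourn
by sojourn, optimally given the entrance point, until they first
disagree. The probability that they ever do is at most the expected sum
of $K_0|C|\delta(C)$ over the sojourns of the original chain.
\end{proof}

\section{Round trips and partitions}
\label{s4}

We now look for partitions to which Corollary \ref{c1} applies. Assume
that $|D|\le n$, and let
\begin{equation*}
d(\eta,\xi)\;=\;1-h(\eta,\xi)\,h(\xi,\eta)
\end{equation*}
be the probability of dying before completing a round trip from $\eta$
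to $\xi$ and back. By transience, $d(\eta,\xi)>0$ for $\eta\ne\xi$. Since
$h(\eta,\zeta)\ge h(\eta,\xi)h(\xi,\zeta)$, $d$ is a distance. Let
$\sigma(C)$ be the distance from $C$ to $D\setminus C$, with
$\sigma(D)=1$.

\begin{lemma}
\label{l1}
For every non-empty $C\subset D$,
\begin{equation*}
\delta(C)\;\le\;\frac{n\,\diam(C)}{\sigma(C)}\;,\qquad
V(C)\;\le\;\frac{n^2}{\sigma(C)}\;\cdot
\end{equation*}
\end{lemma}

\begin{proof}
Both bounds are clear for $C=D$. Fix $\eta\ne\xi$ in $C$ and
$\zeta\notin C$. Cut the path started at $\eta$ into successive round
trips to $\xi$. Each one is interrupted by death with probability
$x=d(\eta,\xi)$. Let $y$ be the probability that it is completed and
visits $\zeta$. The second outcome occurs before the first with
probability $y/(x+y)$, and in that case the chain has gone from $\eta$
to $\zeta$ and back. Hence $d(\eta,\zeta)\le x/(x+y)$. The probability
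of dying or visiting $\zeta$ before reaching $\xi$ is therefore at most
$x+y\le d(\eta,\xi)/d(\eta,\zeta)$. A sum over $\zeta$ gives the first
bound.

Let now $\eta\in C$, $\zeta\notin C$. Every jump from $\zeta$ to $\eta$,
except the first, completes a round trip from $\eta$ to $\zeta$ begun at
the previous such jump. The mean number of these jumps is thus at most
$1/d(\eta,\zeta)$, and $V(C)\le1+n^2/(4\sigma(C))$.
\end{proof}

\begin{lemma}
\label{l2}
For every $\gamma\in(0,1)$ there is a partition of $D$ whose blocks
satisfy
\begin{equation*}
V(C)\,\delta(C)\;\le\;\gamma\;,\qquad
V(C)\;\le\;n^2\,(n^4/\gamma)^{\kappa_n}\;.
\end{equation*}
\end{lemma}

\begin{proof}
For $\rho\ge0$, join two points if their distance is at most $\rho$, and
let $\ms P(\rho)$ be the partition into connected components. Let
$0<\rho_1<\dots<\rho_k\le1$, $k\le n-1$, be the values at which
$\ms P(\rho)$ changes, and set $\rho_0=0$, $\rho_{k+1}=1$. The blocks of
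$\ms P(\rho_i)$ satisfy $\diam(C)\le n\rho_i$ and
$\sigma(C)\ge\rho_{i+1}$.

Let $\beta=\gamma/n^4$, and let $i$ be the largest index in
$\{0,\dots,k\}$ with $\rho_i\le\beta\rho_{i+1}^2$. By Lemma \ref{l1}, the
blocks of $\ms P(\rho_i)$ satisfy the first bound. For $i<l\le k$ we
have $\beta\rho_l>(\beta\rho_{l+1})^2$. Therefore
$\beta\rho_{i+1}\ge\beta^{2^{k-i}}$, so that
$\rho_{i+1}\ge\beta^{\kappa_n}$. This gives the second bound.
\end{proof}

For sequences of transient chains the partition is canonical, and the
collapsed chain can be computed.

\begin{proposition}
\label{p2}
Let $Q_N$ be transient chains on $D$ whose hitting probabilities $h_N$
converge to $h$. Define the blocks, $\mb h$, $s_N$ and $Y_N$ as in
Section \ref{s2}, with $G_N=(-Q_N)^{-1}$. Then $\delta_N(C)\to0$,
$V_N(C)$ is bounded and $\mb h$ is invertible. For any admissible
measures $\nu_C=\nu_{C,N}$,
\begin{equation}
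\label{e4}
M_N(C,C')\;:=\;s_N(C)\,\nu_CQ_N\mb 1_{C'}\;\longrightarrow\;
-\,\mb h^{-1}(C,C')\;.
\end{equation}
The whole path of $Y_N$ converges in total variation to that of the
transient chain with generator $-\mb h^{-1}$.
\end{proposition}

\begin{proof}
The diameters of the blocks vanish, and the distances between blocks
have positive limits. The claims on $\delta_N$ and $V_N$ follow from
Lemma \ref{l1}. By \eqref{e3}, for large $N$ and $\xi\in C$,
\begin{equation}
\label{e5}
G_N(\xi,\xi)\;\le\;V_N(C)\,G^C_N(\xi,\xi)\;\le\;
2\,V_N(C)\,\nu_C(\xi)/\Lambda_N(C)\;.
\end{equation}
Thus $s_N(C)\Lambda_N(C)$ is bounded. The row vector $\nu_CQ_N$ is
non-positive on $C$, non-negative elsewhere, and has a non-positive sum.
Its $\ell^1$-norm is therefore at most $2\Lambda_N(C)$, and the vector
$s_N(C)\nu_CQ_N$ is bounded. It follows that, for $\xi\in C'$,
\begin{equation*}
s_N(C)\,(\nu_CQ_Nh_N)(\xi)\;=\;(M_N\mb h)(C,C')+o(1)\;.
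\end{equation*}
As $Q_NG_N=-I$, the left-hand side equals
$-s_N(C)\nu_C(\xi)/G_N(\xi,\xi)$. Average over $\xi\in C'$ with the
weights $G_N(\xi,\xi)/s_N(C')$ to get $M_N\mb h\to-I$. This proves that
$\mb h$ is invertible and that \eqref{e4} holds.

The matrix $M_N$ is the generator of the time-changed collapsed chain.
Its limit is invertible, and so defines a transient chain. The densities
of the finite paths converge pointwise, hence in $L^1$ by Scheff\'e's
lemma. Corollary \ref{c1} transfers this convergence to $Y_N$.
\end{proof}

\section{What do products of $n-1$ rates determine?}
\label{s5}

Assume $(\mathrm A_{n-1})$ in this section. Multiplying by a fixed rate,
we see that $(\mathrm A_m)$ holds for all $m\le n-1$. Call a sum of
products of $m$ rates a \emph{form of degree $m$}. The ratio of two
forms of the same degree $m\le n-1$, the denominator being non-zero,
converges in $[0,\infty]$. To see this, divide both by a product of
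maximal order among those which appear in them.

\begin{lemma}
\label{l3}
Let $\ms P$ be a partition such that $\delta_{\theta_N}(C)\to0$ for some
sequence $\theta_N$ and all blocks. Then $\mu_N(\,\cdot\,|\,C)$ converges
for every block. For distinct blocks $C$, $C'$, the jump probability
$p_N(C,C')=r_N(C,C')/\lambda_N(C)$ converges, and
$\lambda_N(C)/\lambda_N(C')$ converges in $[0,\infty]$.
\end{lemma}

\begin{proof}
Suppress the jumps which leave $C$. The resulting chain on $C$ is
irreducible, since $\delta_{\theta_N}(C)<1$ for large $N$. By the Markov
chain tree theorem \cite[Lemma 6.3.1]{fw}, its invariant measure $\nu_N$
is proportional to a vector of forms of degree $|C|-1$. Let $T_N(C)$ be
the sum of these forms. If $C=E$, then $\nu_N=\mu_N$. Otherwise, $\nu_N$
and $\mu_N(\,\cdot\,|\,C)$ are both admissible for the chain killed on
leaving $C$, for which $\delta(C)\le\delta_{\theta_N}(C)$. By \eqref{e3},
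their ratio tends to $1$ at every point.

This proves the first claim. It also shows that
$r_N(C,C')=[1+o(1)]\,F_N(C,C')/T_N(C)$, where $F_N(C,C')$ is a form of
degree $|C|$. Up to factors $1+o(1)$, $p_N(C,C')$ is then a ratio of
forms of degree $|C|\le n-1$, and $\lambda_N(C)/\lambda_N(C')$ is a ratio
of forms of degree $|C|+|C'|-1\le n-1$.
\end{proof}

For $F\subsetneq E$, let $W(F)$ be the determinant of the restriction of
$-L_N$ to $F$, with $W(\varnothing)=1$. By the matrix-tree theorem,
$W(F)$ is the total weight of the spanning forests rooted at
$E\setminus F$, a form of degree $|F|$. By Cramer's rule, the Green
function of the chain killed on leaving $F$ satisfies
$G^F(\xi,\xi)=W(F\setminus\xi)/W(F)$.

For $B$ disjoint from $F$, let $u_F(\eta,B)$ be the probability that the
first point outside $F$ visited from $\eta$ lies in $B$. If $\eta\in F$,
a decomposition at the last visit to $\eta$ gives
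$u_F(\eta,B)=G^F(\eta,\eta)\sum_\zeta R_N(\eta,\zeta)\,
u_{F\setminus\eta}(\zeta,B)$. Iterating, we obtain the loop-erasure
formula (cf.\ \cite{ma})
\begin{equation}
\label{e6}
u_F(\eta,B)\;=\;\sum_\omega R_N(\omega)\,\frac{W(F\setminus\omega)}{W(F)}
\;\cdot
\end{equation}
The sum runs over the self-avoiding paths from $\eta$ to $B$ which lie
in $F$ except for their last point, and $R_N(\omega)$ is the product of
the rates along $\omega$. Each numerator is a form of degree $|F|$. In
particular, all the probabilities $u_F(\eta,B)$ converge.

\begin{lemma}
\label{l4}
In the setting of Theorem \ref{t5}, the limit $h(\eta,\xi)$ exists.
\end{lemma}

\begin{proof}
Let $\eta\ne\xi$. The conditional probability of avoiding $\xi$ is
$u_{D\setminus\xi}(\eta,B)/u_D(\eta,B)$. Both terms may vanish in the
limit, and a direct use of \eqref{e6} would involve forms of degree
$2|D|-1$. We write instead
\begin{equation*}
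\frac{u_{D\setminus\xi}(\eta,B)}{u_D(\eta,B)}\;=\;
\sum_{\omega\not\ni\xi}\,
\frac{R_N(\omega)\,W(D\setminus\omega)}
{\sum_{\omega'}R_N(\omega')\,W(D\setminus\omega')}\;
\frac{G^{D\setminus\omega}(\xi,\xi)}{G^D(\xi,\xi)}\;\cdot
\end{equation*}
The first factor is a ratio of forms of degree $|D|$, bounded by $1$, so
it converges. By the strong Markov property, the second factor equals
\begin{equation*}
1\;-\sum_{\zeta\in\omega\cap D}u_{D\setminus\omega}(\xi,\zeta)\,
u_{D\setminus\xi}(\zeta,\xi)\;,
\end{equation*}
which converges as well.
\end{proof}

\section{Proof of Theorems \ref{t1} and \ref{t2}}
\label{s6}

\begin{proof}[Proof of Theorem \ref{t1}]
Lemma \ref{l2} provides a partition for each $\theta$. To obtain nested
ones, we start from $\theta=\infty$, let $\theta$ decrease, and split a
block only when we are forced to. Let $V_\theta(C)$ be the quantity
$V(C)$ for the chain killed at $\mf e_\theta$. It is non-decreasing in
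$\theta$. Set
\begin{equation*}
\gamma\;=\;\frac{\eps}{7K_0n}\;,\qquad
J\;=\;8\,n^2\,(16\,n^4/\gamma)^{\kappa_n}\;.
\end{equation*}
Say that $C$ is \emph{available at $\theta'$} if
$V_{\theta'}(C)\delta_{\theta'}(C)\le\gamma/2$ and $V_{\theta'}(C)\le J$.
For such a set, let
$\theta(C)=\inf\{\theta>0:\delta_\theta(C)\le\gamma\}$. For singletons,
$\theta(C)=0$. If $|C|\ge2$, then $\delta_\theta(C)$ is continuous and
non-increasing in $\theta$, and tends to $1$ as $\theta\to0$. Hence
$0<\theta(C)<\theta'$ and $\delta_{\theta(C)}(C)=\gamma$.

\smallskip\noindent{\bf 1. The life of a block.} Let $C$ be available at
$\theta'$. We claim that, for all positive $\theta\in[\theta(C),\theta']$,
\begin{equation}
\label{e7}
\delta_\theta(C)\le\gamma\;,\qquad
V_\theta(C)\,\delta_\theta(C)\le5\gamma\;,\qquad V_\theta(C)\le J\;,
\end{equation}
and that $V_{\theta(C)}(C)\le8$ if $|C|\ge2$.

The first and third bounds follow from monotonicity, and the second is
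trivial for singletons. Let $|C|\ge2$ and
\begin{equation*}
k_\theta\;=\;\max_{\eta,\xi\in C}\,
\bb P_\eta\big[\mf e_\theta<H_\xi\wedge H_{E\setminus C}\big]\;,
\quad\text{so that}\quad
\delta_\theta(C)\le\delta_{\theta'}(C)+k_\theta\;.
\end{equation*}
Take $\eta$, $\xi$ attaining the maximum. A round trip from $\eta$ to
$\xi$ is interrupted by death or by an exit from $C$ with probability at
most $2\delta_\theta(C)$, and by death with probability at least
$k_\theta$. From any point of $C$, $\eta$ is reached before death and
exit with probability at least $1/2$. Each sojourn in $C$ therefore ends
by death with probability at least $k_\theta/(4\delta_\theta(C))$, and
\begin{equation*}
V_\theta(C)\,k_\theta\;\le\;4\,\delta_\theta(C)\;\le\;4\gamma\;.
\end{equation*}
Thus $V_\theta(C)\delta_\theta(C)\le\gamma/2+4\gamma$. At
$\theta=\theta(C)$ we have $k_\theta\ge\gamma/2$, whence
$V_\theta(C)\le8$.

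\smallskip\noindent{\bf 2. Splitting.} Let $C$ be as above, with
$|C|\ge2$. Apply Lemma \ref{l2}, with $\gamma/16$ in place of $\gamma$,
to the chain on $C$ killed at $H_{E\setminus C}\wedge\mf e_{\theta(C)}$.
For a resulting block $C'$, the quantity $\delta(C')$ is
$\delta_{\theta(C)}(C')$. By the strong Markov property,
$V_{\theta(C)}(C')\le V_{\theta(C)}(C)\,V(C')\le8V(C')$. Hence $C'$ is
available at $\theta(C)$. Moreover $C'\ne C$, because
$\delta_{\theta(C)}(C)=\gamma$. We call these blocks the children of
$C$.

\smallskip\noindent{\bf 3. Conclusion.} The set $E$ is available at
every large $\theta'$. Splitting repeatedly, we obtain a tree with root
$E$, whose leaves are the singletons and which has at most $n-1$ inner
vertices. Given $\theta$, take the vertices $C$ with
$\theta(C)\le\theta<\theta(\text{parent of }C)$, where the upper bound is
$\infty$ for $C=E$. They form a partition which becomes coarser as
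$\theta$ grows, changes at most $n-1$ times, and satisfies \eqref{e7}.
In particular, (S1) holds.

By Corollary \ref{c1}, the projected chain and the collapsed chain, both
killed at $\mf e_\theta$, are within total variation distance
$5K_0n\gamma$. The event $\{\mf e_\theta>\theta\}$ is independent of the
paths and has probability $1/e$. The distance in (S2) is thus at most
$5eK_0n\gamma\le2\eps$, and the mean number of jumps in $[0,\theta]$ is
at most $e\,nJ$. Replace $\eps$ by $\eps/2$ throughout. Since
$n\le2^{\kappa_n}$, we obtain (S2) and (S3) with a universal $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $E=\{1,\dots,n\}$ and $\gamma=4000\,n\,\eps$. The non-zero rates are
\begin{equation*}
R(i,i+1)\;=\;R(i+1,i)\;=\;u_i\;=\;\gamma^{-(2^{n-i}-1)}\;,
\qquad1\le i<n\;.
\end{equation*}
They decrease in $i$, $u_{n-1}=1/\gamma$, and $u_{i+1}^2/u_i=\gamma$. From
the uniform measure, the chain makes on average at least
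$(2/n)\gamma^{-\kappa_n}$ jumps in $[0,1]$. It is therefore enough to
show that all blocks must be singletons. Suppose that $C$ is a block
with $|C|\ge2$. Below, $n$ is fixed and $\eps\to0$.

\smallskip\noindent{\bf 1. The shape of $C$.} By (S1), $C$ is an
interval. Its left end is $1$, since from any $i>1$ the first jump is to
the left with probability at least $1/2$. Also $C\ne E$, because
$\delta_1(E)\ge1/(1+u_{n-1})>\eps$. So $C=\{1,\dots,k+1\}$ with
$1\le k\le n-2$. Set $u=u_k$, $v=u_{k+1}$, and start the chain at $k+1$.

\smallskip\noindent{\bf 2. Short sojourns are too frequent.} The lengths
$S_1,S_2,\dots$ of the sojourns in $C$ are independent, with common
density $v\,p_t$. Here $p_t$ is the probability of being at $k+1$ at
time $t$ without having left $C$. On the one hand, $p_t\ge e^{-2ut}$. On
the other hand, $p_t$ is bounded by the return probability of the chain
reflected in $C$. The latter is symmetric and has spectral gap at least
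$u/n^2$, so that $p_t\le1/2+e^{-ut/n^2}$. With $t_0=1/(10u)$ and
$l=100n^2$, we get
\begin{equation*}
\bb P[S_1\le t_0]\;\ge\;0.8\,v\,t_0\;,\qquad
\bb P[S_1\le l\,t_0]\;\le\;0.6\,l\,v\,t_0\;.
\end{equation*}
Let $m=\lfloor v/(4n)\rfloor$ and $T=\min_{i\le m}S_i$. As
$mvt_0=(100+o(1))\eps$,
\begin{equation}
\label{e8}
\bb P[T\le t_0]\;\ge\;(80+o(1))\,\eps\;,\qquad
\bb P[T\le l\,t_0]\;\le\;(60+o(1))\,l\,\eps\;.
\end{equation}

\smallskip\noindent{\bf 3. These sojourns end before time $1$.} A round
trip from $i$ to $i+1$ has mean length $n/u_i$. All mean hitting times
are thus at most $n^2\gamma$. By the Markov property, a hitting time $H$
satisfies $\bb E[H^j]\le j!\,\bb E[H]\,(n^2\gamma)^{j-1}$. Hence
$\bb E[e^{bH}]\le e^{2b\,\bb E[H]}$ for $b=1/(2n^2\gamma)$. The probability
that $m$ round trips from $k+1$ to $k+2$ last longer than $1$ is then at
most $e^{-b+2bmn/v}\le e^{-b/2}=o(\eps)$.

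\smallskip\noindent{\bf 4. The contradiction.} Suppose that the
projection can be coupled with a time-homogeneous Markov chain so that
they agree on $[0,1]$ with probability at least $1-\eps$. The sojourns of
this chain in $C$ have independent exponential lengths with a common
rate, possibly zero. Complete them by independent copies if there are
fewer than $m$, and let $T'$ be the minimum of the first $m$. By Step 3,
$T'=T$ with probability at least $1-\eps-o(\eps)$. By \eqref{e8},
$\bb P[T'\le t_0]\ge(79+o(1))\eps$. Since $T'$ is exponential,
\begin{equation*}
\bb P[T'\le l\,t_0]\;=\;1-\big(1-\bb P[T'\le t_0]\big)^l
\;\ge\;(79+o(1))\,l\,\eps\;.
\end{equation*}
But \eqref{e8} also bounds this probability by $(60\,l+1+o(1))\,\eps$.
\end{proof}

\section{Proof of Theorem \ref{t3}}
\label{s7}

We prove each convergence first for the killed processes. Let
$a_N=s_N/\theta_N$.

\smallskip\noindent{\bf 1. The process $Y_N$.} Apply Proposition
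\ref{p2} with $Q_N=L_N-\theta_N^{-1}$ and $\nu_C=\mu_N(\,\cdot\,|\,C)$. The
row sums of $M_N$ are $-a_N$. Hence $a_N\to a=\mb h^{-1}\mb 1$, and
$\diag(a)-\mb h^{-1}$ is the generator of a Markov chain $Y$. Killed at
rate $a$, this chain has generator $-\mb h^{-1}$ and dies almost surely.
This means that $\int_0^\infty a(Y(t))\,dt=\infty$.

By the same proposition, $Y_N$ killed at rate $a_N$ converges in total
variation to $Y$ killed at rate $a$. On the paths $\omega$ which survive
up to time $T$, the law of $Y_N$ on $[0,T]$ has density
$\exp\int_0^Ta_N(\omega_t)\,dt$ with respect to the killed law. These
densities are bounded and converge uniformly, which proves (a).

\smallskip\noindent{\bf 2. The process $X_N$.} A killed path is a finite
sequence $(C_0,t_0,\dots,C_k,t_k)$ of blocks and lengths. If it contains
a slow block, let $\Gamma_N$ act on it as follows. Replace $t_i$ by
$a_N(C_i)t_i$, and replace each fast block by the last slow block before
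it, or by the first one after it if there is none. Define $\Gamma$ in
the same way with $a$. Then $\Gamma_N$ maps the killed path of $Y_N$ to
the path of $X_N$ killed at rate $1$, and $\Gamma$ does the same for $Y$
and $X$.

The killed path $\omega$ of $Y$ ends in a slow block almost surely. By
Step 1, it is enough to compare $\Gamma_N\omega$ with $\Gamma\omega$.
Condition on $C_0,\dots,C_k$, so that the $t_i$ are independent
exponential variables. The two paths visit the same blocks. Their
sojourns have lengths $\sum_{i\in I}a_N(C_i)t_i$ and
$\sum_{i\in I}a(C_i)t_i$, for disjoint sets $I$, each of which contains an
index with $a(C_i)>0$. Translations and dilations act continuously on
$L^1(\bb R)$, so these lengths converge in total variation. We remove
the killing as in Step 1 and obtain (b).

\smallskip\noindent{\bf 3. The converse.} Let $C$ be the block of $\xi$.
By the strong Markov property, $h_N(\eta,\xi)$ differs by at most
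$\delta_{\theta_N}(C)$ from
\begin{equation*}
\bb E_\eta\big[e^{-H_C/\theta_N}\big]\;=\;
\bb E_\eta\Big[\exp\Big\{-\int_0^{\tau(Y_N)}a_N(Y_N(t))\,dt\Big\}\Big]\;,
\end{equation*}
where $\tau(\omega)$ is the hitting time of $C$ by the path $\omega$.
Replace $\tau$ by $\tau\wedge T$. The expectation then converges, because
$\omega\mapsto\int_0^{\tau(\omega)\wedge T}a(\omega_t)\,dt$ is continuous
for the Skorohod topology on a finite state space. The error is at most
$\bb E_\eta[\exp\{-\int_0^Ta_N(Y_N(t))\,dt\}]$, which vanishes as
$N\to\infty$ and then $T\to\infty$. Hence (H) holds. \qed

\section{Proof of Theorems \ref{t4} and \ref{t5}}
\label{s8}

\begin{proof}[Proof of Theorem \ref{t4}]
We prove by induction on $j$ that, for every $\theta_N\gg\theta^{j-1}_N$,
\begin{itemize}
\item[(i)] $\delta_{\theta_N}(C)\to0$ for $C\in\ms P^j$;
\item[(ii)] $\theta_N\lambda_N(C)\to\infty$ for
$C\in\ms P^j\setminus\ms S^j$, and $\theta^{j-1}_N\lambda_N(C)\to0$ for
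$C\in\ms S^j$;
\item[(iii)] if $\ms P^j\ne\{E\}$, the discrete-time chain on $\ms P^j$
with transition matrix $p=\lim_Np_N$ reaches $\ms S^j$ from every block.
\end{itemize}
The limit $p$ exists by (i) and Lemma \ref{l3}, which also gives the
convergence of $\mu_N(\,\cdot\,|\,C)$. The three claims are trivial for
$j=1$. Assume them for $j$. If $\ms P^j=\{E\}$, then (i) gives $h\equiv1$
and we are done. Otherwise $\theta^j_N$ is finite, and
$\theta^{j-1}_N\ll\theta^j_N$ by (ii).

\smallskip\noindent{\bf 1. Condition (H).} Let $\theta_N\gg\theta^{j-1}_N$
be such that $\theta_N/\theta^j_N$ has a finite limit. By (ii),
\eqref{e2} and Lemma \ref{l3}, $\ell(C)=\lim_N\theta_N\lambda_N(C)$ exists
in $[0,\infty]$ and is finite exactly on $\ms S^j$. The jump matrix of
the collapsed chain killed at $\mf e_{\theta_N}$ converges to
\begin{equation*}
q(C,C')\;=\;\frac{\ell(C)}{1+\ell(C)}\;p(C,C')\;,
\end{equation*}
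where the fraction is $1$ if $\ell(C)=\infty$. By (iii), the $q$-chain
dies almost surely. By (i) and the first part of Corollary \ref{c1}, the
probability that the blocks visited before $\mf e_{\theta_N}$ form a given
finite sequence converges to the same probability for the $q$-chain. By
Scheff\'e's lemma and (i), $h_N(\eta,\xi)$ converges to the probability
that the $q$-chain started at $\Phi(\eta)$ visits $\Phi(\xi)$. Thus (H)
holds. Since the $q$-chain is transient, the associated partition is
$\ms P^j$.

By \eqref{e4}, $s_N(C)\{\lambda_N(C)+\theta_N^{-1}\}$ converges to
$c(C)=\mb h^{-1}(C,C)>0$. Therefore $a(C)=c(C)/(1+\ell(C))$, the slow
blocks are those of $\ms S^j$, and $Y$ jumps from $C$ to $C'$ at rate
$c(C)q(C,C')$.

\smallskip\noindent{\bf 2. The induction step.} From now on $\ell$ refers
to the time-scale $\theta^j_N$. A transient block of $Y^j$ has $\ell>0$,
which gives the first half of (ii) at level $j+1$. From such a block the
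$p$-chain reaches a recurrent class of $Y^j$, which gives (iii).

Let $\ms K$ be a recurrent class, and $U$ the union of its blocks. By
Theorem \ref{t3}(a), $\ms K$ contains a slow block. If $\ms K$ is a single
block, then $\ell(U)=0$. Otherwise $\ell>0$ on $\ms K$, and $\ms K$ is
closed and irreducible for $p$. By stationarity, the flows
$f_N(C)=\mu_N(C)\lambda_N(C)$ satisfy $f_N(C')\ge f_N(C)p_N(C,C')$. They
are thus all of the same order on $\ms K$. Looking at a slow block, we
see that they are $O(\mu_N(U)/\theta^j_N)$. Hence
\begin{equation*}
\mu_N(U)\,\lambda_N(U)\;=\;\sum_{C\in\ms K}\sum_{C'\notin\ms K}
f_N(C)\,p_N(C,C')\;=\;o\big(\mu_N(U)/\theta^j_N\big)\;,
\end{equation*}
which is the second half of (ii).

It remains to check (i) for $U$. Let $\theta_N\gg\theta^j_N$ and
$\eta,\xi\in U$. Started at $\Phi(\eta)$, the chain $Y^j$ reaches
$\Phi(\xi)$ in finite time without leaving $\ms K$. The units of time
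\eqref{e1} of level $j$ are at most $n\theta^j_N$. By Theorem
\ref{t3}(a), with probability tending to one, $\eta^N_t$ reaches the
block $\Phi(\xi)$ before $H_{E\setminus U}\wedge\mf e_{\theta_N}$. By (i) at
level $j$, it then reaches $\xi$ before that time, again with
probability tending to one.

\smallskip\noindent{\bf 3. The procedure stops.} Clearly
$|\ms P^{j+1}|\le|\ms P^j|$. Also $|\ms S^{j+1}|\le|\ms S^j|$, since every
recurrent class contains a slow block. By \eqref{e2}, some slow block
has $\ell>0$. If it is transient, the second inequality is strict. If it
is recurrent, its class has at least two blocks and the first one is
strict. The sum $|\ms P^j|+|\ms S^j|$ starts at $2n$ and is at least $2$,
so that $\mf p\le2n-2$.

\smallskip\noindent{\bf 4. The valleys.} We verify the claims of Remark
\ref{r1}. The mean time spent at $\xi\in C$ up to time $t\theta^j_N$ is at
most $e^tG_N(\xi,\xi)$. This is $o(\theta^j_N)$ if $C$ is fast, by
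\eqref{e1}, and if $\mu_N(\xi\,|\,C)\to0$, by \eqref{e5}. So the time
spent in $\Delta^j$ is negligible. In a recurrent class with at least
two blocks, $\mu_N(C)=f_N(C)/\lambda_N(C)$ has the same order for all
slow blocks and a smaller order for the fast ones. The valley of $U$ is
therefore the union of the valleys of the slow blocks of $\ms K$, and
these blocks form a recurrent class of $X^j$.

\smallskip\noindent{\bf 5. The degree $n-2$ is not enough.} Let $n\ge3$.
Choose numbers $v_1>2$ and $v_2,\dots,v_{n-1},w_1,\dots,w_{n-2}\in(0,1/n)$,
all linearly independent over $\bb Q$, and define $w_{n-1}$ by
$\sum_iv_i=\sum_iw_i$. On $E=\{1,\dots,n\}$, let
\begin{equation*}
R_N(i,i+1)\;=\;N^{-v_i}\;,\qquad R_N(i+1,i)\;=\;N^{-w_i}\;,
\end{equation*}
and then multiply $R_N(1,2)$ by $2+(-1)^N$. Every integer relation among
the exponents is a multiple of $\sum_iv_i=\sum_iw_i$, which has $n-1$
terms on each side. Two distinct products of $n-2$ rates thus have
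different exponents, and $(\mathrm A_{n-2})$ holds.

By detailed balance, $\mu_N(i)/\mu_N(1)\to0$ for $1<i<n$, while
$\mu_N(n)/\mu_N(1)=2+(-1)^N$. So $\mu_N$ concentrates on $\{1,n\}$ and has
no limit, contrary to the statement of the theorem. The ratio of the two
rates of the trace on $\{1,n\}$ oscillates in the same way. There is
therefore no time-scale on which the motion between these two wells
converges to a Markov chain with a positive rate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t5}]
Let $u(\eta)=\bb P_\eta[H_B<H_A]$. Conditioned on $H_B<H_A$ and killed at
$H_B$, the process is the transient chain on $D$ with
$Q_N(\eta,\xi)=L_N(\eta,\xi)u(\xi)/u(\eta)$. Its Green function is
$G^D(\eta,\xi)u(\xi)/u(\eta)$, which has the same diagonal as $G^D$. Its
hitting probabilities converge by Lemma \ref{l4}. The theorem follows
from Proposition \ref{p2}.
\end{proof}

\end{document}
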